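\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\UU}{{\mathbb U}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\CT}{CT}

\title{Inequalities for Amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nisse and Sottile asked for semi-algebraic descriptions of algebraic amoebas and coamoebas, and gave one for amoebas of lines.
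We describe the amoeba of every variety transverse to the coordinate subspaces by one condition: a Hermitian matrix of polynomials has positive signature.
For linear spaces of at least half the ambient dimension, its entries are constant terms of explicit series.
A deformation extends the description to all amoebas and coamoebas.
We also show that for any projective variety of dimension at least $(n-1)/2$ in general coordinates on $\PP^n$, other than a hyperplane, the boundary of the algebraic amoeba has an irreducible equation, and we compute its degree.
This degree is at least $2^n/n$, and for full-dimensional amoebas it shows that our description is optimal up to a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Hermite's method decides whether a polynomial in one variable has a root on a given circle.
One forms a Toeplitz matrix from the power sums of a set of points symmetric about the circle, and computes its signature.
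In several variables, the corresponding problem is to decide whether a variety $V\subset(\CC^\times)^n$ has a point with prescribed absolute values $\rho_1,\dotsc,\rho_n$.
The vectors $\rho$ for which it does form the \emph{algebraic amoeba} $|V|\subset\RR^n_>$, and their logarithms form the \emph{amoeba} of $V$~\cite[Ch.~6]{GKZ}.
The arguments of the points of $V$ form its \emph{coamoeba}.

The amoeba of a hyperplane is given by triangle inequalities~\cite{FPT}.
Descriptions are known for a few other families~\cite{GG,Th}, and every amoeba may be approximated by an infinite sequence of tests~\cite{Pu,TdW}.
Nisse and Sottile~\cite[Question~3.2]{NS} asked for finite descriptions of algebraic amoebas and coamoebas by polynomial equations and inequalities.
They found these for amoebas of lines, and noted that the problem was open for other linear spaces.
Boundaries and contours of hypersurface amoebas are studied in~\cite{LSS,Ni,SdW}.

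We answer their question.
When $V$ is transverse to the coordinate subspaces of $\PP^n$, we construct a Hermitian matrix $H(r)$ of polynomials such that, for every $\rho\in\RR^n_>$,
\[
  \rho\in|V|\quad\Longleftrightarrow\quad \sig H(\rho_1^2,\dotsc,\rho_n^2)>0\,.
\]
Any projective variety, however singular, is transverse in general coordinates.
So is every linear space with nonzero Pl\"ucker coordinates.
For an arbitrary variety, the same criterion holds with one infinitesimal parameter for the amoeba and two for the coamoeba.

We also determine how complicated a description must be.
Suppose that $V$ is a variety of dimension $k\geq(n-1)/2$ in general coordinates and is not a hyperplane.
We show that the boundary of $|V|$ is Zariski dense in an irreducible hypersurface, and we give a formula for its degree $2\delta$.
This degree is $2^nd^{n+1}$ for a smooth hypersurface of degree $d\geq 2$, and it is
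\[
  \frac{2^{n+2-2c}\,(n-1)!}{(c-1)!^2\,(n+1-2c)!}
\]
for a linear space of codimension $c\geq2$.
The quartic found in~\cite{NS} for a complex line in $(\CC^\times)^3$ is the first instance of the second formula.
Every description of $|V|$ uses a polynomial of degree at least $2\delta\geq 2^n/n$, and when $2k\geq n$ ours has degree less than $8n^4\delta^2$.
We make no claim of optimality for special varieties or for coamoebas.

Some description always exists, by quantifier elimination, and the use of critical points and Hermite forms for that purpose is standard~\cite{BPR}.
Le and Safey El Din~\cite{LS} use Hermite matrices with parameters to describe a dense subset of the interior of a projection.
What we add is that for a transverse variety the critical locus is \emph{finite} over the whole space of absolute values.
This removes all denominators and exceptional points, and it makes the degrees computable.
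The critical locus is a fiber product of logarithmic Gauss maps.
This construction comes from Mikhalkin's description of the contour~\cite{Mi}, and for plane curves from the log-fronts of Mikhalkin and Okounkov~\cite{MO}.
When $2k=n-1$, the squares of the absolute values lie on a Hadamard product, whose degree for linear spaces is given in~\cite{BCK}.

Section~\ref{S:conormal} studies the critical locus.
Section~\ref{S:transverse} treats transverse varieties, Section~\ref{S:arbitrary} treats arbitrary ones, and Section~\ref{S:degree} determines the equation of the boundary.

\section{Amoebas and conormal varieties}\label{S:conormal}

We embed $(\CC^\times)^n$ in $\PP^n$ by $z_i=x_i/x_0$, and write $|z|$ and $\Log z$ for the vectors of absolute values and of their logarithms.
In this section and the next, $X\subsetneq\PP^n$ is an irreducible variety of dimension $k$, and $V:=X\cap(\CC^\times)^n$.
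A bar always denotes complex conjugation.

The flag variety $F:=\{(x,\xi)\in\PP^n\times\PP^n\mid\sum x_i\xi_i=0\}$ has dimension $2n-1$, and $GL_{n+1}(\CC)$ acts on it transitively.
The \emph{conormal variety} $C\subset F$ of $X$ is the closure of the set of pairs in which $\xi$ is a hyperplane tangent to $X$ at a smooth point $x$.
It is irreducible of dimension $n-1$.
The \emph{logarithmic Gauss map} is
\[
  \gamma(x,\xi)\ :=\ (x_0\xi_0:\dotsb:x_n\xi_n)\ \in\ P:=\{u\in\PP^n\mid u_0+\dotsb+u_n=0\}\simeq\PP^{n-1}.
\]
It is familiar in this form from likelihood geometry~\cite{HR,HS}.
Over a smooth point $z\in V$, its values are those $u$ for which $\sum_{i\geq1}u_i\,dz_i/z_i$ vanishes on $T_zV$.

\begin{definition}
The variety $X$ is \emph{transverse} if $\gamma$ is defined at every point of $C$.\hfill$\diamond$
\end{definition}

Let $h$ and $h^\vee$ be the hyperplane classes of the two factors of $F$, and set $\lambda:=h+h^\vee$.
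Given a linear form $\ell$, let $X':=\{(x,\ell(x))\mid x\in X\}\subset\PP^{n+1}$ be its graph.

\begin{lemma}\label{L:transverse}
The translate $gX$ is transverse for $g$ in a nonempty Zariski open subset of $GL_{n+1}(\CC)$.
If $X$ is transverse, then
\begin{enumerate}
 \item $\gamma\colon C\to P$ is finite and surjective, so that $V\neq\emptyset$;
 \item at most $k$ coordinates vanish at any point of $X$;
 \item $X'$ is transverse for general $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The locus in $F$ where $\gamma$ is undefined has dimension $n-1$.
A general translate of $C$ misses it, by Kleiman's theorem~\cite{Kl}.

Statement (1) holds because $\gamma$ pulls the hyperplane class back to the ample class $\lambda$.
Let $I$ be a set of at most $n$ indices, and let $C_I\subset C$ be the locus where $x_i=0$ for $i\in I$.
It maps into $\{u_i=0\mid i\in I\}$, so $\dim C_I\leq n-1-|I|$.
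Every fiber of $C\to X$ has dimension at least $n-1-k$, and this gives (2).

The conormal variety $C'$ of $X'$ consists of the points
\begin{equation}\label{Eq:graph}
  \bigl((x,\ell(x)),\ (\xi+\tau\ell,-\tau)\bigr),
\end{equation}
where $x\in X$, the vector $\xi$ is zero or represents a point of $C$ over $x$, and $(\xi,\tau)\neq0$.
Suppose that the Gauss map is undefined at such a point.
As $X$ is transverse, $\tau\neq0$, and we take $\tau=1$.
Then $\ell+\xi$ is supported on $I:=\{i\mid x_i=0\}$.
The possible vectors $\xi$ form a set of dimension at most $n-|I|$.
Thus $\ell$ lies in one of finitely many subsets of $\CC^{n+1}$ of dimension at most $n$, which proves (3).
\end{proof}

Define the numbers
\begin{equation}\label{Eq:delta}
  \nu_i\ :=\ \int_C h^i\lambda^{n-1-i}
  \qquad\mbox{and}\qquad
  \delta(X)\ :=\ \sum_{i=0}^{n-1}\binom{n-1}{i}\nu_i\,\nu_{n-1-i}\,.
\end{equation}
These depend only on the polar degrees of $X$, and not on the coordinates.
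Since $h$ and $h^\vee$ are nef and $\lambda$ is ample, $\nu_0\geq\dotsb\geq\nu_k>0$, while $\nu_i=0$ for $i>k$.

\begin{example}\label{Ex:degrees}
Let $X$ be a linear space of codimension $c=n-k$.
If a Pl\"ucker coordinate vanishes, then $X$ is not transverse, by Lemma~\ref{L:transverse}(2).
If none does, then for $(x,\xi)\in C$ the supports of $x$ and $\xi$ have at least $n+1-k$ and $k+2$ elements.
They meet, so $X$ is transverse.
As $C=\PP^k\times\PP^{c-1}$, we have $\nu_i=\binom{n-1-i}{c-1}$, and for $2k\geq n-1$,
\[
  \delta(X)\ =\ \sum_i\binom{n-1}{i}\binom{n-1-i}{c-1}\binom{i}{c-1}
   \ =\ \frac{2^{n+1-2c}\,(n-1)!}{(c-1)!^2\,(n+1-2c)!}\,.
\]
For a smooth hypersurface of degree $d$, we have $\lambda=dh$ on $C$.
Thus $\nu_i=d^{n-i}$ and $\delta(X)=2^{n-1}d^{n+1}$.\hfill$\diamond$
\end{example}

The next lemma is well known for smooth varieties~\cite{Mi}.

\begin{lemma}\label{L:boundary}
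If $\rho$ lies on the boundary of $|V|$ in $\RR^n_>$, then there is a point $(z,\xi)\in C$ with $|z|=\rho$ at which $\gamma$ is real.
\end{lemma}

\begin{proof}
The set of $\rho$ satisfying the conclusion is closed in $\RR^n_>$.
The points of a closed set that are nearest to some exterior point are dense in its boundary.
We may therefore assume that $\rho=|z^0|$, where $z^0\in V$ and $\Log z^0$ is a point of $\Log V$ nearest to some $p\notin\Log V$.
Set $u:=\Log z^0-p$ and $f(z):=\sum u_i\log(z_i/z_i^0)$ near $z^0$.
On $V$ we have $2\operatorname{Re}f\geq-\|\Log z-\Log z^0\|^2$.
Thus $\operatorname{Re}df\geq0$ on the tangent cone of $V$ at $z^0$.
This is a complex cone, so $df$ vanishes on it, and $f=o(\|z-z^0\|)$ on $V$.

We show that $df(z^0)$ is a limit of conormal vectors, which is clear when $k=0$.
Choose an affine map $\pi\colon\CC^n\to\CC^k$ with $\pi(z^0)=0$ whose linear part vanishes at no nonzero vector of the tangent cone.
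Near $z^0$, it makes $V$ a finite branched cover, on which $\|z-z^0\|=O(\|\pi(z)\|)$; see~\cite[\S8]{Ch}.
Take $v$ outside the tangent cone of the branch locus.
For some $\epsilon>0$ and all small $t>0$, the ball of radius $\epsilon t$ about $tv$ misses the branch locus, and so the cover has a holomorphic section $s$ over it.
There $f\circ s=o(t)$, and Cauchy's estimate shows that $d(f\circ s)(tv)\to0$.
The restriction of $df$ to $T_{s(tv)}V$ is $d(f\circ s)\circ d\pi$, so it also tends to zero.
Hence $df(z^0)$ gives a point of $C$ over $z^0$, at which $\gamma=(-\sum u_i:u_1:\dotsb:u_n)$.
\end{proof}

For transverse $X$, we complexify the condition that $\gamma$ be real by forming
\[
  Z(X)\ :=\ C\times_P\overline{C}\ =\ \{((x,\xi),(y,\eta))\in C\times\overline{C}\mid\gamma(x,\xi)=\gamma(y,\eta)\}\,.
\]
A point $p\in C$ has $\gamma(p)$ real exactly when $(p,\overline{p})\in Z(X)$.

\begin{lemma}\label{L:Z}
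Let $X$ be transverse.
Then $Z(X)$ is generically reduced, and each of its components has dimension $n-1$ and maps onto $P$.
No $n$ of the $n+1$ products $x_iy_i$ have a common zero on $Z(X)$, and
\[
  \int_{Z(X)}(h+\overline{h})^{n-1}\ =\ \delta(X)\,,
\]
where $\overline{h}$ is the hyperplane class of $y$.
\end{lemma}

\begin{proof}
The scheme $Z(X)$ is finite over $P$, and it is locally given by $n-1$ equations on a variety of dimension $2n-2$.
Thus every component has dimension $n-1$ and maps onto $P$.
It is generically reduced because both Gauss maps are generically \'etale.

Let $u\in P$ be the image of a point of $Z(X)$.
If $x_iy_i=0$ there, then $u_i=0$.
As the coordinates of $u$ sum to zero, no $n$ of them vanish.

The class of $Z(X)$ is the pullback $\sum_j\lambda^{n-1-j}\,\overline{\lambda}{}^{j}$ of the class of the diagonal of $P\times P$.
Multiplying by $(h+\overline{h})^{n-1}$ gives~\eqref{Eq:delta}.
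\end{proof}

\begin{lemma}\label{L:compare}
We have $\delta(X')\leq 2n^2\delta(X)$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:graph}, $C'$ is the birational image of the bundle of lines in $\mathcal{O}(-h^\vee)\oplus\mathcal{O}$ over $C$.
The dual hyperplane class $\zeta$ of $C'$ is its relative hyperplane class, and $\zeta^{j+1}$ pushes forward to $(h^\vee)^j$.
Setting $\nu_n:=0$, the numbers~\eqref{Eq:delta} for $X'$ are
\[
  \nu'_i\ =\ \int_C h^i\,\frac{\lambda^{n-i}-h^{n-i}}{\lambda-h}\ =\ \sum_{j=i}^{n-1}\nu_j\ \leq\ n\nu_i\,.
\]
Now write $\binom{n}{i}=\binom{n-1}{i}+\binom{n-1}{i-1}$ in the formula for $\delta(X')$, and use that the $\nu_i$ are nonincreasing.
\end{proof}

\section{Amoebas of transverse varieties}\label{S:transverse}

The \emph{signature} $\sig H$ of a Hermitian matrix is its number of positive eigenvalues minus its number of negative ones.
Let $e_j$ be the sum of its principal $j\times j$ minors.
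If $H$ has rank at most $D$, then Descartes's rule of signs gives
\begin{equation}\label{Eq:Descartes}
  \sig H\ =\ \var(1,-e_1,e_2,\dotsc,(-1)^De_D)-\var(1,e_1,e_2,\dotsc,e_D)\,,
\end{equation}
where $\var$ counts changes of sign.
A matrix of polynomials is \emph{Hermitian} if its values at real points are.
By~\eqref{Eq:Descartes}, a condition on its signature is a Boolean combination of polynomial inequalities.
Write $\rho^2$ for $(\rho_1^2,\dotsc,\rho_n^2)$.

\begin{theorem}\label{T:transverse}
Let $X$ be transverse.
The Hermitian matrix of polynomials $H(r)$ defined in~\eqref{Eq:H} when $2k\geq n$, and in~\eqref{Eq:thin} when $2k<n$, has nonnegative signature on $\RR^n_>$, and
\[
  |V|\ =\ \{\rho\in\RR^n_>\mid \sig H(\rho^2)>0\}\,.
\]
When $2k\geq n$, this describes $|V|$ by the signs of $D:=\delta(X')\leq 2n^2\delta(X)$ polynomials in $\rho$, each of degree less than $2D^2$.
\end{theorem}

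We use the following form of Hermite's theorem.
Let $\Lambda_D\subset\NN^N$ be the set of exponents $a$ with $\prod(a_i+1)\leq D$.
Each has total degree $\deg a\leq D-1$.

\begin{lemma}\label{L:Hermite}
Let $S\subset\CC^N$ have at most $D$ points, let $\sigma$ be an involution of $S$, and let $m\colon S\to\CC$ satisfy $m\circ\sigma=\overline{m}$.
On the polynomials $\varphi$ with exponents in $\Lambda_D$, the Hermitian form
\[
  \varphi\ \longmapsto\ \sum_{p\in S}m(p)\,\varphi(p)\,\overline{\varphi(\sigma p)}
\]
has rank at most $D$ and signature $\sum_{p=\sigma p}\sign m(p)$.
\end{lemma}

\begin{proof}
The ideal of $S$ has at most $D$ standard monomials, and these are closed under division.
Their exponents therefore lie in $\Lambda_D$, so the values $\varphi(p)$ are independent linear forms.
A fixed point contributes $m(p)|\varphi(p)|^2$ to the form, and an orbit of two points contributes a form of signature zero.
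\end{proof}

We also need traces.
Let $Y\subset X\times\overline{X}$ be a subvariety of pure dimension $j$ on which $x_0y_0,\dotsc,x_jy_j$ have no common zero.
These are sections of an ample bundle, so they define a finite map $\mu\colon Y\to\PP^j$, under which each component maps onto $\PP^j$.
Over the chart $\CC^j$ we have $x_0y_0\neq0$.
There we use the coordinates $z_i=x_i/x_0$ and $w_i=y_i/y_0$, so that $\mu$ is given by $r_i=z_iw_i$.
For a polynomial $f(z,w)$, set
\[
  \Tr(f)(r)\ :=\ \sum_{p\in\mu^{-1}(r)}m(p)f(p)\,,
\]
where $m(p)\geq1$ is the local degree of $\mu$ at $p$.
This is a polynomial in $r$, because $f$ is integral over the integrally closed ring $\CC[r]$.
As $Y$ is compact, $(1+\|z\|)(1+\|w\|)=O(1+\|r\|)$ on $Y$, and therefore
\begin{equation}\label{Eq:degTr}
  \deg\Tr(z^aw^b)\ \leq\ \max\{\deg a,\deg b\}\,.
\end{equation}
If $Y$ is stable under $\sigma(z,w):=(\overline{w},\overline{z})$, then for real $r$ this involution preserves $\mu^{-1}(r)$ and the local degrees.

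\begin{proof}[Proof of Theorem~\ref{T:transverse}]
Suppose first that $2k\geq n$.
Choose $\ell$ so that $X'$ is transverse, and identify $X'$ with $X$.
Write the image of $Z(X')$ in $X\times\overline{X}$ as $Y\cup Y^-$, where $Y$ is the union of its components of dimension $n$ and $Y^-$ is the union of the others.
Both are stable under $\sigma$.
By Lemma~\ref{L:Z} applied to $X'$, the products $x_0y_0,\dotsc,x_ny_n$ have no common zero on them.
We obtain a finite map $\mu\colon Y\cup Y^-\to\PP^n$.

At a general point of a component of $Z(X')$, both $x$ and $y$ are smooth points with nonzero coordinates.
The points of $Z(X')$ over such a pair correspond to the points $u$ in an intersection of two linear spaces.
Over a general point of $Y$ there is thus exactly one, and Lemma~\ref{L:Z} shows that $\mu$ has degree $D=\delta(X')$ on $Y$.
Taking traces on $Y$, define
\begin{equation}\label{Eq:H}
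  H(r)\ :=\ \bigl(\Tr(z^aw^b)\bigr)_{a,b\in\Lambda_D}\,.
\end{equation}
Let $r=\rho^2$.
A point of $Y$ over $r$ is determined by $z$, as $w_i=r_i/z_i$.
Thus the entries of $H$ are the scaled power sums $r^b\sum m(p)z^{a-b}$.
The point is fixed by $\sigma$ exactly when $|z|=\rho$.
By Lemma~\ref{L:Hermite},
\[
  \sig H(\rho^2)\ =\ \#\{z\in V\mid |z|=\rho\mbox{ and }(z,\overline{z})\in Y\}\,.
\]
The set $\Sigma$ of those $\rho$ for which this is positive is a closed subset of $|V|$.
It remains to show that it is dense.

If $\Log$ is not a submersion at a smooth point $z\in V$, then $\gamma$ takes a real value over $z$, and $(z,\overline{z})$ lies in the image of $Z(X)$.
That image has dimension at most $n-1<2k$.
A proper subvariety of $X\times\overline{X}$ meets the totally real diagonal $\{(z,\overline{z})\}$ in a nowhere dense set.
Hence $\Log$ is a submersion, and so an open map, on a dense open subset of $V$.
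It follows that the points $z^1\in V$ with $\ell(z^1)\neq0$ and $|z^1|^2\notin\mu(Y^-)$ are dense in $V$.

Let $\rho=|z^1|$ for such a point, and let $s>0$ be the maximum of $|\ell|$ on the compact set $\{z\in V\mid|z|=\rho\}$.
Then $(\rho,s)$ lies on the boundary of the algebraic amoeba of $X'\cap(\CC^\times)^{n+1}$.
Lemma~\ref{L:boundary} gives $z\in V$ with $|z|=\rho$ and $(z,\overline{z})\in Y\cup Y^-$.
This point is not in $Y^-$, so $\rho\in\Sigma$.
Therefore $\Sigma=|V|$.

Since $H$ has rank at most $D$, formula~\eqref{Eq:Descartes} applies.
By~\eqref{Eq:degTr}, $e_j$ has degree at most $j(D-1)$ in $r$.
Together with Lemma~\ref{L:compare}, this gives the stated bounds.

Now suppose that $2k<n$.
By Lemma~\ref{L:transverse}(2), the $2k+1$ products $x_0y_0,\dotsc,x_{2k}y_{2k}$ have no common zero on $Y:=X\times\overline{X}$.
They define a finite map to $\PP^{2k}$ of degree $D:=\binom{2k}{k}(\deg X)^2$.
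For a polynomial $f$, let $H_f$ be the matrix with entries $\Tr(fz^{a+b'}w^{b+a'})$, indexed by $(a,b),(a',b')\in\Lambda_D\subset\NN^{2n}$.
Define
\begin{equation}\label{Eq:thin}
  H(r)\ :=\ H_1\oplus(-H_q)\,,\qquad\mbox{where}\quad q:=\sum_{i>2k}(z_iw_i-r_i)^2.
\end{equation}
For $r=\rho^2$, the fixed points of $\sigma$ in the fiber are the pairs $(z,\overline{z})$ with $|z_i|=\rho_i$ for $i\leq2k$.
At these $q\geq0$, with equality exactly when $|z|=\rho$.
By Lemma~\ref{L:Hermite}, $\sig H(\rho^2)$ is the number of $z\in V$ with $|z|=\rho$.
\end{proof}

\begin{example}
For the line $z_1+z_2=1$ we have $Y=X\times\overline{X}$.
On the fiber over $r$, the coordinate $z_1$ satisfies $z_1^2-sz_1+r_1=0$, where $s=1+r_1-r_2$.
The monomials $1$ and $z_1$ suffice to interpolate, and they give the block
\[
  \begin{pmatrix}2&s\\ s&2r_1\end{pmatrix}.
\]
Its signature is positive exactly when $4r_1-s^2\geq0$.
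By Heron's formula, this says that there is a triangle with sides $1$, $\rho_1$, and $\rho_2$.\hfill$\diamond$
\end{example}

For linear spaces, the matrix~\eqref{Eq:H} can be written down without elimination.
Suppose that $X$ is linear with $2k\geq n$, and that the Pl\"ucker coordinates of $X'$ are all nonzero.
For a $k$-element subset $I$ of $[n]:=\{1,\dotsc,n\}$, use the $z_i$ with $i\in I$ as affine coordinates on $X$, and write $\partial_i$ for the partial derivatives.
The critical points of $\ell(z)z_1^{u_1}\dotsb z_n^{u_n}$ on $X$ satisfy
\begin{equation}\label{Eq:recursion}
  z_i\ =\ -u_i\Bigl(\frac{\partial_i\ell}{\ell}+\sum_{j\notin I}u_j\frac{\partial_iz_j}{z_j}\Bigr)^{-1}
  \qquad\mbox{for }i\in I\,.
\end{equation}
Iterating~\eqref{Eq:recursion} from the origin of these coordinates gives a unique solution $z^I\in\CC[[u_1,\dotsc,u_n]]^n$, one order at a time.
Let $w^I$ be the series with the conjugate coefficients, and let $\CT$ denote the constant term of a Laurent series in $u$.

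\begin{proposition}\label{P:linear}
The $(a,b)$ entry of the matrix~\eqref{Eq:H} of such a linear space is
\[
  \sum_m r^m\sum_{I\cup J=[n]}
  \CT\Bigl[(z^I)^{a-m}\,(w^J)^{b-m}\,\det\Bigl(u_j\frac{\partial}{\partial u_j}\log(z^I_iw^J_i)\Bigr)_{i,j}\Bigr],
\]
where $m\in\NN^n$ has $\deg m\leq\max\{\deg a,\deg b\}$, and $|I|=|J|=k$.
\end{proposition}

\begin{proof}
Consider a point $(x,\xi)\in C'$ over $u^0:=(-1:0:\dotsb:0:1)$, and let $I\subset[n]$ be the set of vanishing coordinates of $x$.
Then $|I|\leq k$, and $\xi$ is supported on $I\cup\{0,n+1\}$.
Its support has at least $k+2$ elements, so $|I|=k$ and $\xi_i\neq0$ for $i\in I$.
Conversely, each $I$ gives one such point.
Their number $\binom{n}{k}$ is the degree of the Gauss map on the smooth variety $C'=\PP^k\times\PP^{n-k}$, so that map is \'etale over $u^0$.
In the chart $u_{n+1}=1$, its local inverses are the series $z^I$.
The coordinate $z^I_i$ is $u_i$ times a unit for $i\in I$, and it is a unit otherwise.

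The points of $Z(X')$ over $r=0$ lie over $u^0$, so they are indexed by the pairs with $I\cup J=[n]$.
Near each of them $u$ is a local coordinate, and $r_i=z^I_iw^J_i$ is a unit times $u_i$ or $u_i^2$.
The coefficient of $r^m$ in $\Tr(z^aw^b)$ is a Cauchy integral over a small torus $\{|r_i|=\epsilon\}$.
On the sheet $(I,J)$, the preimage of that torus is homologous to a small torus $\{|u_i|=\epsilon'\}$ in the complement of the coordinate hyperplanes.
Changing variables gives the formula, and~\eqref{Eq:degTr} bounds $m$.
\end{proof}

\section{Arbitrary amoebas and coamoebas}\label{S:arbitrary}

Moving a variety into transverse position can move its amoeba away from a given point.
We prevent this by first thickening the variety.

\begin{theorem}\label{T:arbitrary}
For every subvariety $V\subset(\CC^\times)^n$, the Hermitian matrix of polynomials $M_V(r,\epsilon)$ constructed below satisfies
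\[
  |V|\ =\ \{\rho\in\RR^n_>\mid\sig M_V(\rho^2,\epsilon)>0\mbox{ for all sufficiently small }\epsilon>0\}\,.
\]
\end{theorem}

This description involves no quantifier.
For small $\epsilon>0$, each $e_j$ in~\eqref{Eq:Descartes} has the sign of its lowest nonzero coefficient in $\epsilon$, and those coefficients are polynomials in $\rho$.

\begin{proof}
The signatures we construct are nonnegative for small $\epsilon$, so a direct sum of matrices describes a union.
We may thus assume that $V$ is irreducible, and also that it is a proper subvariety.
Let $\widehat{X}\subsetneq\PP^{2n}$ be the closure of
\[
  \{(z+t,t)\in\CC^{2n}\mid z\in V,\ t\in\CC^n\}\,,
\]
which has dimension at least $n$.
By Lemma~\ref{L:transverse}, there are a matrix $G$ and a linear form $\ell$ such that $1+G$ is invertible, and both $(1+G)\widehat{X}$ and its graph are transverse.
The same holds for $X_\epsilon:=(1+\epsilon^2G)\widehat{X}$, with finitely many exceptions $\epsilon$.

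For real $\epsilon$, the conjugate of $X_\epsilon$ is the translate by $1+\epsilon^2\overline{G}$ of a fixed variety.
The construction of~\eqref{Eq:H} for $X_\epsilon$ may therefore be made over the field $\CC(\epsilon)$, and it specializes correctly at all but finitely many real $\epsilon$.
Let $d(\epsilon)$ be a common denominator of the entries, and multiply the matrix by $d(\epsilon)\overline{d}(\epsilon)$.
Define $M_V(r,\epsilon)$ to be its value at $(r,\epsilon^2,\dotsc,\epsilon^2)$.
By Theorem~\ref{T:transverse}, for small $\epsilon>0$ we have $\sig M_V(\rho^2,\epsilon)>0$ exactly when
\begin{equation}\label{Eq:perturbed}
  X_\epsilon\mbox{ has a point with absolute values }(\rho,\epsilon,\dotsc,\epsilon)\,.
\end{equation}

If~\eqref{Eq:perturbed} holds along a sequence $\epsilon\to0$, then a subsequence of these points converges to some $(z,0)\in\widehat{X}$ with $|z|=\rho$.
Thus $z\in V$ and $\rho\in|V|$.

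Conversely, let $z\in V$ with $|z|=\rho$.
As $\widehat{X}$ contains the plane $\{(z+t,t)\}$, the variety $X_\epsilon$ contains a plane $\{(z+t+\psi_\epsilon(t),t)\}$, where $\psi_\epsilon$ is an affine map with coefficients $O(\epsilon^2)$.
Set $t_i=\epsilon e^{\sqrt{-1}\alpha_i}z_i/\rho_i$ for $\alpha\in[0,\pi]^n$.
For small $\epsilon$, the function $|z_i+t_i+\psi_{\epsilon,i}(t)|-\rho_i$ is positive on the face $\alpha_i=0$ and negative on the face $\alpha_i=\pi$.
By the Poincar\'e--Miranda theorem, these $n$ functions have a common zero.
This proves~\eqref{Eq:perturbed}.
\end{proof}

We recover the coamoeba of $V$ from the amoeba of another variety.
Let $\UU$ be the unit circle.
Let $W\subset(\CC^\times)^{4n+2}$ consist of the points
\[
  (w,\ v,\ v+2,\ v+2\sqrt{-1},\ s,\ s+1)\,,\qquad w,v\in(\CC^\times)^n,\quad s\in\CC^\times,
\]
for which the point with coordinates $v_i\bigl(s+(w_i+2+w_i^{-1})/s\bigr)$ lies in the closure of $V$ in $\CC^n$.
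Scalars are added coordinatewise, and $\mathbf{1}=(1,\dotsc,1)$.

\begin{theorem}\label{T:coamoeba}
A point $\theta\in\UU^n$ lies in the coamoeba of $V$ if and only if
\[
  \sig M_W\bigl((\mathbf{1},\ \mathbf{1},\ 5+4\operatorname{Re}\theta,\ 5+4\operatorname{Im}\theta,\ \kappa^2,\ (1+\kappa)^2),\ \epsilon\bigr)\ >\ 0
\]
for $0<\epsilon\ll\kappa\ll1$.
\end{theorem}

As before, the signs in~\eqref{Eq:Descartes} are those of lowest nonzero coefficients, taken first in $\epsilon$ and then in $\kappa$.

\begin{proof}
A point of $W$ has the displayed squared absolute values exactly when $w\in\UU^n$, $v=\theta$, and $s=\kappa$.
As $w_i$ runs over $\UU$, the number $w_i+2+w_i^{-1}$ runs over $[0,4]$.
By Theorem~\ref{T:arbitrary}, for fixed $\kappa$ the signature is positive for small $\epsilon$ if and only if $V$ has a point with arguments $\theta$ and absolute values in $[\kappa,\kappa+4/\kappa]$.
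These intervals increase to $\RR_>$ as $\kappa\to0$.
\end{proof}

\section{Most amoebas have no description of small degree}\label{S:degree}

A \emph{description} of $|V|$ is an expression for it as a Boolean combination of sign conditions on finitely many nonzero polynomials in $\rho$.
A statement holds for a variety \emph{in general coordinates} if it holds for its translates by all $g$ outside a proper real algebraic subset of $GL_{n+1}(\CC)$.
The condition is real because the variety must be general with respect to its conjugate.
This is already seen in the difference between real and complex lines~\cite{NS}.

\begin{theorem}\label{T:degree}
Let $n\geq2$, and let $X\subsetneq\PP^n$ be an irreducible variety of dimension $k\geq(n-1)/2$ that is not a hyperplane.
In general coordinates, there is a polynomial $\Delta(r)$ of degree $\delta(X)$ such that $\Delta(\rho^2)$ is irreducible and its zero set is the Zariski closure of the boundary of $|V|$.
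Every description of $|V|$ uses a multiple of $\Delta(\rho^2)$, and hence a polynomial of degree at least $2\delta(X)\geq2^n/n$.
\end{theorem}

By Example~\ref{Ex:degrees}, the degree $2\delta(X)$ is $4$ for a line in $\PP^3$, $24$ for a plane in $\PP^4$, $120$ for a $3$-plane in $\PP^6$, and $32$ for a plane conic.
When $2k\geq n$, Theorems~\ref{T:transverse} and~\ref{T:degree} place the least degree of a description between $2\delta(X)$ and $8n^4\delta(X)^2$.

The proof rests on the following lemma, which says that no component of the branch divisor of $\gamma$ stays fixed as the coordinates change.

\begin{lemma}\label{L:branch}
Let $n\geq 2$, let $X\subsetneq\PP^n$ be irreducible, and let $E\subset P$ be an irreducible hypersurface.
For $g$ in a nonempty Zariski open subset of $GL_{n+1}(\CC)$, the map $\gamma\colon gC\to P$ is \'etale over a general point of $E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:degree}]
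We first show that in general coordinates $X$ is transverse and has the following properties.
\begin{enumerate}
 \item[(a)] Over the general point of any hypersurface of $P$, at least one of $C$ and $\overline{C}$ is \'etale.
 \item[(b)] Both are \'etale over a general point of each hyperplane $u_i=0$.
 \item[(c)] No $t\neq1$ in $(\CC^\times)^n$ with $t^{\nu_0!}=1$ satisfies $tV=V$.
\end{enumerate}
Consider the pairs $(g,g')$ for which $gX$ and $g'\overline{X}$ are transverse, but (a) fails for $gC$ and $g'\overline{C}$.
They form a constructible set.
For fixed $g'$, apply Lemma~\ref{L:branch} to the finitely many hypersurfaces over which $g'\overline{C}$ is not \'etale.
This shows that no slice of the set is dense, and so it lies in a proper subvariety.
The pairs $(g,\overline{g})$ are Zariski dense, which gives (a).
Property (b) is immediate from Lemma~\ref{L:branch}.
For (c), there are finitely many $t$, and for each the condition $tgX=gX$ is closed in $g$.
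If it held for all $g$, then $X$ would be stable under a nontrivial normal subgroup of the simple group $PGL_{n+1}(\CC)$, which is impossible.

We next show that $Z:=Z(X)$ is irreducible.
Let $K_0$ be the function field of $P$.
The function fields of $C$ and $\overline{C}$ are $K_0(z)$ and $K_0(w)$, because $\xi_i$ is proportional to $u_i/x_i$.
Both have degree $\nu_0$ over $K_0$.
Let $K$ and $K'$ be their Galois closures in one algebraic closure of $K_0$.
By (a), the cover of $P$ defined by $K\cap K'$ is unramified outside a subset of codimension two.
The complement of that subset is simply connected, so $K\cap K'=K_0$, and
\begin{equation}\label{Eq:Galois}
  \operatorname{Gal}(KK'/K_0)\ =\ \operatorname{Gal}(K/K_0)\times\operatorname{Gal}(K'/K_0)\,.
\end{equation}
Thus $K_0(z)\otimes_{K_0}K_0(w)$ is a field.
Every component of $Z$ maps onto $P$, so $Z$ is irreducible, with function field $K_0(z,w)$.

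By Lemma~\ref{L:Z}, the products $x_iy_i$ define a morphism $\mu\colon Z\to\PP^n$.
Since $2k\geq n-1$, the term of~\eqref{Eq:delta} with $i=\lfloor(n-1)/2\rfloor$ gives $\delta(X)\geq2^{n-1}/n>0$.
Hence $\mu(Z)$ is a hypersurface.
It meets the torus, and we let $\Delta(r)$ be its irreducible affine equation.

We claim that $\mu$ is birational onto its image.
The forms $\sum u_i\,dz_i/z_i$ and $\sum u_i\,dw_i/w_i$ vanish on $Z$, and therefore so does $\sum u_i\,dr_i/r_i$.
It follows that
\[
  (u_1:\dotsb:u_n)\ =\ \Bigl(r_1\frac{\partial\Delta}{\partial r_1}:\dotsb:r_n\frac{\partial\Delta}{\partial r_n}\Bigr),
\]
so the subfield $\CC(r)$ of $K_0(z,w)$ contains $K_0$.
Suppose that an element $(\alpha,\beta)$ of the group~\eqref{Eq:Galois} fixes each $r_i=z_iw_i$.
Then
\[
  t_i\ :=\ \alpha(z_i)/z_i\ =\ w_i/\beta(w_i)\ \in\ K\cap K'\ =\ K_0\,.
\]
The order of $\alpha$ divides $\nu_0!$, so $t_i^{\nu_0!}=1$ and $t$ is constant.
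Both $z$ and $\alpha(z)=tz$ are generic points of $V$, and hence $tV=V$.
By (c), $t=1$, so that $(\alpha,\beta)$ fixes $z$ and $w$.
Thus $\CC(r)=K_0(z,w)$, as claimed.
Lemma~\ref{L:Z} now gives $\deg\Delta=\delta(X)$.

We turn to $\Delta(\rho^2)$.
Fix $i\in[n]$.
The locus $x_i=0$ in $C$ is nonempty, as $k\geq1$.
The locus $\eta_i=0$ in $\overline{C}$ is nonempty, as a variety that is not a hyperplane has a dual variety of positive dimension.
Both loci have dimension $n-2$, so both map onto the hyperplane $u_i=0$ of $P$.
Over a general point of that hyperplane, choose a point of $Z$ with $x_i=\eta_i=0$.
By (b), $Z$ is smooth there and $u_i$ vanishes to order one.
In local coordinates $u_i$ is a unit times $x_i\xi_i$, and also a unit times $y_i\eta_i$.
Hence $x_i$ vanishes to order one and $y_i\neq0$.
Since $u_j\neq0$ for $j\neq i$, the function $r_i$ has a simple zero along a divisor of $Z$ on which the other $r_j$ are units.

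It follows that $r_1,\dotsc,r_n$ are independent modulo squares in the function field of $\{\Delta=0\}$.
By Kummer theory, adjoining their square roots gives a field extension of degree $2^n$.
The preimage of $\{\Delta=0\}$ under the \'etale squaring map of the torus is therefore reduced and irreducible.
As $\Delta$ has no monomial factor, $\Delta(\rho^2)$ is irreducible.

By Lemma~\ref{L:boundary}, $\Delta(\rho^2)$ vanishes on the boundary of $|V|$.
We check that this boundary has dimension $n-1$.
If $2k\geq n$, then $|V|$ has interior points, as shown in the proof of Theorem~\ref{T:transverse}.
Its complement is open, and it is nonempty because $V$ lies in a hypersurface~\cite[Ch.~6]{GKZ}.
The boundary thus disconnects $\RR^n_>$.
If $2k=n-1$, the same proof shows that $V\to|V|$ has finite fibers, so $|V|$ has dimension $n-1$ and is its own boundary.
In both cases the boundary is Zariski dense in the irreducible hypersurface $\Delta(\rho^2)=0$.

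Finally, at each boundary point of $|V|$, some polynomial in any given description vanishes.
The product of these polynomials is then divisible by $\Delta(\rho^2)$, and hence so is one of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:branch}]
The map $(x,\xi)\mapsto(x_i\xi_i)$ from $\CC^{2n+2}$ to $\CC^{n+1}$ is a submersion unless $x_i=\xi_i=0$ for some $i$.
The cone over $F$ is the preimage of the cone over $P$.
Thus, where it is defined, $\gamma\colon F\dashrightarrow P$ is a submersion outside a subset of codimension two in $F$.
Let $N:=\gamma^{-1}(E)$, and let $N^\circ\subset N$ consist of the points at which $\gamma$ is a submersion and whose images are smooth points of $E$.
Then $N^\circ$ is a smooth hypersurface with tangent spaces $d\gamma^{-1}(TE)$, and $N\smallsetminus N^\circ$ has codimension at least two in $F$.

Let $g$ be general, so that $\gamma$ is finite on $gC$.
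By Kleiman's theorem~\cite{Kl}, the sets $gC\cap(N\smallsetminus N^\circ)$ and $gC_{\rm sing}\cap N$ have dimension at most $n-3$, and the smooth part $gC_{\rm sm}$ meets $N^\circ$ transversally.
As $\dim E=n-2$, every point of $gC$ over a general point of $E$ lies in the smooth variety $gC_{\rm sm}\cap N^\circ$.
By generic smoothness, that variety is \'etale over $E$ at such a point.
The image of $T(gC)$ under $d\gamma$ therefore contains $TE$, and by transversality it is not contained in $TE$.
Hence $d\gamma\colon T(gC)\to TP$ is an isomorphism.
\end{proof}

\end{document}
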